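\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Instability of large liquid drops]{Instability of large equilibria with bounded area ratio in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamow's energy
$$\E(\Omega)={\rm Per}(\Omega)+\frac12\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|},\qquad \Omega\subset\R^3,$$
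has no minimizers of large volume, but it has many large equilibria, such as tori, shells and Delaunay-like necklaces. We ask whether a large equilibrium can be stable, and prove that it cannot if its area ratio is bounded: for every $M$ there is $V_0$ such that no stable equilibrium with ${\rm Per}(\Omega;B_r)\le Mr^2$ for all balls has volume greater than $V_0$. In particular this holds for local minimizers. Nothing is assumed about symmetry, topology or closeness to a model. We show that a large stable drop would be a thin spherical film charged to Rayleigh's limit. There the relevant second variation vanishes to leading order, and we prove that the next term is negative.
\end{abstract}

\maketitle

\section{Introduction}

In Gamow's model \cite{Gamow} a nucleus is a uniformly charged region $\Omega\subset\R^3$ of prescribed volume $V$, with energy
$$
\E(\Omega)=P+D,\qquad P={\rm Per}(\Omega),\qquad D=\frac12\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|}.
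$$
Bohr and Wheeler \cite{BW} based their theory of fission on the competition between these two terms. An \emph{equilibrium} is a bounded open set with $C^2$ boundary $\Sigma$ which is critical for $\E$ at fixed volume. This means that, for some constant $\lambda$,
\be\label{EL}
H+v=\lambda\quad\hbox{on }\Sigma,\qquad v(x)=\int_\Omega\frac{dy}{|x-y|},
\ee
where $H$ is the sum of the principal curvatures for the outer normal $\nu$. By elliptic regularity $\Sigma$ is then of class $C^{3,\alpha}$ for all $\alpha<1$.

The minimization problem is now solved. Nonexistence for large $V$ was proved by Kn\"upfer--Muratov \cite{KM} and Lu--Otto \cite{LO}, and for $V>8$ by Frank--Killip--Nam \cite{FKN}. Chodosh and Gianocca \cite{CG} recently proved that balls are the only minimizers up to $V_*\approx3.51$ and that there are none beyond. Balls remain local minimizers for $V<10$ and are unstable for $V>10$; see \cite{BW,BC}.

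Equilibria are much more plentiful. Non-spherical branches bifurcate from balls \cite{Frank,DGM}, and there are double spheres of small volume \cite{DFM}. For large volume, Ren and Wei found tori and double tori \cite{RW1,RW2}. Del Pino, Musso and Z\'u\~niga \cite{DMZ} constructed necklaces of every large volume by coiling Delaunay unduloids, and \cite{ADM} extends their construction to all neck sizes.

These examples raise the question whether a very large nucleus can be metastable in some shape. In physics it has been studied for particular shapes, notably tori and bubbles \cite{Wong}. The nonexistence proofs for minimizers do not help, because they cut the drop and send the pieces far apart. We know of no earlier upper bound for the volume of general stable equilibria or local minimizers.

\subsection{Stability and spherical shells}
Let $\sigma$ be the area measure of $\Sigma$ and $A$ its second fundamental form. The second variation at an equilibrium is \cite{CS,BC}
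$$
Q(f)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2+\partial_\nu v\,f^2\big)d\sigma+\iint\frac{f(x)f(y)}{|x-y|}\,d\sigma\,d\sigma .
$$
The equilibrium is \emph{stable} if $Q(f)\ge0$ for all $f\in H^1(\Sigma)$ with $\int f\,d\sigma=0$. Local minimizers are stable equilibria \cite{BC}. The \emph{area ratio} of $\Omega$ is
$$
\Theta(\Omega)=\sup_{x\in\R^3,\ r>0}r^{-2}\sigma(B_r(x)).
$$
It is scale invariant and measures how many sheets of $\Sigma$ can lie on top of each other. It stays bounded along the families of balls, tori and necklaces above.

Spherical shells show why the question is delicate. The shell with radii $r-t$ and $r$ solves \eqref{EL} when
$$\frac2r+\frac2{r-t}=2\pi t^2-\frac{4\pi t^3}{3r},$$
which for large $r$ has a solution with $t^2\sim2/(\pi r)$. We shall see that stability implies $D\le2P$. For these shells $P\sim8\pi r^2$, while $D-2P$ is positive but only of order $r^{1/2}$. To leading order the shell is a conducting film at Rayleigh's limit \cite{Rayleigh}, where ellipsoidal deformations are neutral. A general proof of instability must therefore detect an effect of relative size $r^{-3/2}$.

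\subsection{Main result}

\begin{theorem}\label{teo1}
For every $M>0$ there is $V_0$ such that every equilibrium with $\Theta(\Omega)\le M$ and $|\Omega|>V_0$ is unstable. In particular it is not a local minimizer. Moreover, the stable equilibria with $\Theta(\Omega)\le M$ and $|\Omega|\ge1$ have diameter and second fundamental form bounded in terms of $M$ alone.
\end{theorem}

Crofton's formula and Simon's monotonicity formula \cite{Simon} each give a bound for $\Theta$, with the following consequence.

\begin{corollary}
For every $k$ there is $V_0$ such that an equilibrium of volume greater than $V_0$ is unstable if almost every line meets $\Sigma$ in at most $k$ points, or if $\int_\Sigma H^2\le k$.
\end{corollary}

We have not been able to remove the hypothesis on $\Theta$, so drops made of an unbounded number of layers are not excluded. The proof uses compactness and gives no value for $V_0$. We expect that balls with $V\le10$ are the only stable equilibria, in analogy with the theorem of Barbosa and do Carmo \cite{BdC} for constant mean curvature, but we do not prove this.

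\section{Scheme of the proof}

Let $\mu$ be Lebesgue measure restricted to $\Omega$, and set
$$
R={\rm diam}\,\Omega,\qquad G(z)=|z|^{-1},\qquad w=\lambda-v .
$$
Thus $\Delta w=4\pi\mu$ in $\R^3$ and $H=w$ on $\Sigma$. For a signed measure $\beta$ we write $\|\beta\|^2=\int G*\beta\,d\beta$. Under integral signs $z=x-y$ and $\delta X=X(x)-X(y)$. The constants $c,C>0$ depend only on $M$.

We use Jensen's formula
\be\label{jensen}
\frac1{4\pi r^2}\int_{\partial B_r(x)}w-w(x)=\int_{B_r(x)}\Big(\frac1{|z|}-\frac1r\Big)d\mu(y)
\ee
and the weak form of \eqref{EL},
\be\label{first}
\int\dv_\Sigma X\,d\sigma=\int w\dv X\,d\mu-\frac12\iint\delta X\cdot\nabla G(z)\,d\mu\,d\mu .
\ee
Taking $X=x$ gives $2P-D=3\int w\,d\mu$. The next lemma is proved in the Appendix by averaging $Q$ over volume preserving linear deformations.

\begin{lemma}\label{affine}
A stable equilibrium is connected and satisfies $\int w\,d\mu\ge0$, that is, $D\le2P$.
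\end{lemma}

Most of the paper is devoted to the opposite inequality.

\begin{prop}\label{neg}
Suppose that $\Omega_n$ are stable equilibria with $\Theta\le M$, $V\ge1$ and $R\to\infty$. Then $\int w\,d\mu\le-c\sqrt R$ along a subsequence.
\end{prop}

By Lemma \ref{affine} no such sequence exists. Hence the diameter, and with it the volume, is bounded. Together with the curvature bound in Proposition \ref{est}, this proves Theorem \ref{teo1}.

In Section \ref{sec3} we prove curvature and density estimates, which give $P\approx R^2$ and $V\le CR^{3/2}$. In Section \ref{sec4} we rescale by $R$. The limit is a charged film for which $D=2P$, so all traceless symmetric linear fields lie in the kernel of the second variation. This forces the charge to be uniform on a sphere. In Section \ref{sec5} we show that $\Omega$ itself is a single closed film of thickness $O(R^{-1/2})$, without holes or attachments. In Section \ref{sec6} we determine the sign of $\int w\,d\mu$.

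Several ideas come from earlier work. Averaging second variations over a family of fields is in the spirit of Lawson--Simons \cite{LS}. Stability was used for the liquid drop at small volume by Chodosh--Ruohoniemi \cite{CR}. Twice we use Earnshaw's observation that rigid displacements of charges have average second variation zero. The covering argument in Section \ref{sec3} is that of Michael--Simon \cite{MS}. Pairing \eqref{EL} with an equilibrium measure, as we do in Section \ref{sec6}, is the key step of \cite{CG}.

\section{Uniform estimates}\label{sec3}

\begin{prop}\label{est}
Let $\Omega$ be a stable equilibrium with $V\ge1$ and $\Theta(\Omega)\le M$. Then
\begin{itemize}
\item[(a)] $|A|\le C$ on $\Sigma$ and $|\nabla w|\le C$ in $\R^3$;
\item[(b)] $\mu(B_r(x))\le Cr^{3/2}$ for every ball;
\item[(c)] $\sigma(B_r(x))\ge cr^2$ for $x\in\Sigma$ and $0<r\le R$.
\end{itemize}
\end{prop}

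\begin{proof}[Proof of (a)]
Suppose that $\kappa=\max\{\max|A|,\max|\nabla w|^{1/2}\}\to\infty$ along a sequence. The components of $\nabla w$ are harmonic off $\Sigma$ and vanish at infinity. Hence $\kappa$ is attained at a point of $\Sigma$, which we take as the origin. Dilate by $\kappa$ and divide $w$ by $\kappa$. Then $H=w$ on $\Sigma$, $|A|\le1$, $|\nabla w|\le1$ and $0\le\Delta w\le4\pi\kappa^{-3}$. Along a subsequence, $w$ tends in $C^1_{\rm loc}$ to an affine function $b_0+b\cdot x$.

By Schauder estimates, $\Sigma$ pointed at any bounded sequence of points subconverges in $C^2_{\rm loc}$ to a complete connected immersed surface $S$. It has $H=b_0+b\cdot x$ and at most quadratic area growth. Moreover,
\be\label{stabS}
\int_S|\nabla f|^2-(|A|^2+b\cdot\nu)f^2\ge0\quad\hbox{for all } f\in C_c^\infty(S).
\ee
Indeed, the double integral in $Q$ now carries a factor $\kappa^{-3}$. Transplant $f$ to $\Sigma$ and subtract its mean, which is $O(1/P)$, where $P\to\infty$ is the dilated area. Since $G*\sigma\le2\sqrt{MP}$, the subtraction changes $Q(f)$ by $o(1)$.

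If $e\cdot b=0$, then $\psi=\nu\cdot e$ is a bounded solution of $\Delta\psi+(|A|^2+b\cdot\nu)\psi=0$. We use a standard argument (see \cite{BCN}). For $f=\zeta\psi^+$ the form \eqref{stabS} equals $\int(\psi^+)^2|\nabla\zeta|^2$, which tends to zero for logarithmic cutoffs $\zeta$. By Cauchy--Schwarz $\psi^+$ is also a solution. So $\psi$ vanishes identically or has a strict sign.

If $b=0$, it follows that $\nu$ is constant, which contradicts $|A|(0)=1$.

If $b\ne0$, choose a unit vector $e\perp b$ tangent to $S$ at one point. Then $\nu\cdot e\equiv0$, and $S$ is a cylinder over a curve in $e^\perp$. Let $e'$ be a unit vector orthogonal to $e$ and $b$. If $\nu\cdot e'$ had a strict sign, the bounded curvature $b_0+b\cdot x$ would be strictly monotone along the curve, with a nonzero limit at one end. The normal would then turn through all directions, a contradiction. Hence $S$ is the plane $b_0+b\cdot x=0$, and \eqref{stabS} forces $b\cdot\nu<0$.

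This applies to every limit surface. In particular, the ray from the origin in the direction $b$ starts inside $\Omega$. Since $w$ is subharmonic, $w\le\max H\le2$ in $\Omega$. So the ray leaves $\Omega$ within a bounded distance, at a point where $b\cdot\nu\ge0$. The limit surface through these points gives a contradiction.
\end{proof}

By (a) and the divergence theorem, a ball contained in $\Omega$ has bounded radius. Using also the minimum principle outside $\Omega$, we get
\be\label{wb}
\dist(\cdot,\Sigma)+|w|\le C\ \hbox{ in }\overline\Omega,\qquad w\ge-C\ \hbox{ in }\R^3 .
\ee
The sheet of $\Sigma$ through any point is a graph over a tangent disc of fixed radius, with uniform $C^{3,\alpha}$ bounds. In particular (c) holds for bounded $r$.

Next we introduce the second variation obtained when a vector field $X$ moves $\Sigma$ and carries the charge along, and the charge is then changed by $\varphi\mu$. With $\Pi=I-\nu\otimes\nu$, set
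\begin{align*}
\QQ(X,\varphi)&=\int\mathcal A(\nabla X)\,d\sigma+\frac12\iint\delta X\cdot\nabla^2G(z)\,\delta X\,d\mu\,d\mu+2\int\varphi\,U_X\,d\mu+\|\varphi\mu\|^2,\\
\mathcal A(N)&=(\tr\Pi N)^2-\tr(\Pi N\Pi N)+|\Pi N^T\nu|^2,\qquad U_X(x)=\int\delta X\cdot\nabla G(z)\,d\mu(y).
\end{align*}
The first term is the usual second variation of area along $x+\tau X$. The following lemma, proved in the Appendix from (a), says that $X$ need not preserve volume if we pay a price proportional to $\mu$.

\begin{lemma}\label{relax}
Let $\Lambda=1+\sup_x\int|z|^{-2}d\mu(y)$. If $X$ is smooth, $|\nabla X|+|\nabla^2X|+|\varphi|\le1$ and $\int\varphi\,d\mu=0$, then
$$\QQ(X,\varphi)\ge-C\Lambda\,\mu(\supp X\cup\supp\varphi).$$
\end{lemma}

\begin{proof}[Proof of (b)]
Take concentric balls $B_r\subset B_{2r}$ with $r\ge1$, and a standard cutoff $\zeta\ge0$ between them. For a unit vector $k$ and $e\perp k$ consider the fields
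$$X=r\zeta\cos(\varepsilon k\cdot x/r)\,e,\qquad X=r\zeta\sin(\varepsilon k\cdot x/r)\,e .$$
Sum $\delta X\cdot\nabla^2G\,\delta X$ over both fields and over an orthonormal basis of $k^\perp$. With $\xi=k\cdot z/|z|$ the result is
$$
r^2\big[\zeta(x)^2+\zeta(y)^2-2\zeta(x)\zeta(y)\cos(\varepsilon\xi|z|/r)\big]\frac{1-3\xi^2}{|z|^3}.
$$
Now average over $k$. The means of $1-3\xi^2$ and $\xi^2(1-3\xi^2)$ are $0$ and $-4/15$, so we get $-\frac4{15}\varepsilon^2(1+O(\varepsilon^2))\zeta(x)\zeta(y)/|z|$. For a fixed small $\varepsilon$, Lemma \ref{relax} gives
\be\label{self}
\iint_{B_r\times B_r}\frac{d\mu\,d\mu}{|z|}\le C\sigma(B_{2r})+C\Lambda\mu(B_{2r}),\qquad r\ge1 .
\ee
Let $\mathcal M=\sup_{x,r}r^{-3/2}\mu(B_r(x))$, which is finite. Since also $\mu(B_r)\le Cr^3$, we have $\Lambda\le C(1+\mathcal M^{2/3})$. The left side of \eqref{self} is at least $\mu(B_r)^2/2r$, and the quotient defining $\mathcal M$ is bounded for $r\le1$. Hence $\mathcal M^2\le C(1+\mathcal M^{5/3})$.
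\end{proof}

By (b) we have $\Lambda\le C$, $v\le C\sqrt R$ and $|w(x)-w(y)|\le C|x-y|^{1/2}$. If $X$ is supported in a ball $B$ of radius $r\ge1$ and $|\nabla X|\le1$, then (b), \eqref{first} and \eqref{wb} give
\be\label{force}
\Big|\int\dv_\Sigma X\,d\sigma\Big|+\Big|\iint\delta X\cdot\nabla^2G\,\delta X\,d\mu\,d\mu\Big|\le C\sqrt r\,\mu(B).
\ee

\begin{proof}[Proof of (c)]
Fix a smooth nonincreasing $\phi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set $\theta(x,r)=r^{-2}\int\phi(|y-x|/r)\,d\sigma(y)$. By (a), $\theta(x,1)\ge2c_0>0$ on $\Sigma$. Let $s(x)$ be the first $r\ge1$ with $\theta(x,r)=c_0$.

\smallskip
\emph{Step 1: a covering inequality.} The field $X=\phi(|y-x|/r)(y-x)$ satisfies $\int\dv_\Sigma X\,d\sigma\ge-r^3\partial_r\theta$. Hence $\partial_r\theta\ge-Cr^{-5/2}\mu(B_r(x))$ by \eqref{force}. If $s(x)\le\rho$, integration over $[1,s(x)]$ yields some $r\in[1,\rho]$ with $r^2\le C\sqrt\rho\,\mu(B_r(x))$. By Vitali's lemma and $\Theta\le M$,
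\be\label{cover}
\sigma(F)\le C\sqrt\rho\ \mu\big(\{\dist(\cdot,F)<\rho\}\big)\quad\hbox{if } F\subset\Sigma\hbox{ and } s\le\rho\hbox{ on }F .
\ee

\emph{Step 2: choice of a scale.} Suppose that $r^{-2}\sigma(B_r(x))\to0$ along a sequence, with $x\in\Sigma$ and $r\le R$. Then $r\to\infty$, and $s\le\varepsilon r$ on $\Sigma\cap B_{r/2}(x)$ with $\varepsilon\to0$. Put $L=\varepsilon^{-1/2}$. Starting at $x$, move from a point $y$ to a point $y'\in\Sigma\cap B_{Ls(y)}(y)$ with $s(y')>2s(y)$ whenever there is one. The total displacement is at most $2L\varepsilon r=o(r)$, so the process stops. Take the last point as the origin and let $s_0=s(0)$. Then $s\le2s_0$ on $\Sigma\cap B_{Ls_0}$, and $Ls_0=o(R)$. By \eqref{cover},
\be\label{cover2}
\sigma(B_{\rho s_0})\le C\sqrt{s_0}\,\mu(B_{3\rho s_0})\quad\hbox{for }1\le\rho\le L .
\ee
Since $\sigma(B_{s_0})\ge c_0s_0^2$, this gives $\mu(B_{3s_0})\ge cs_0^{3/2}$.

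Divide lengths by $s_0$, the measure $\mu$ by $s_0^{3/2}$ and $w$ by $s_0^{1/2}$. Along a subsequence we obtain a measure $\tilde\mu\ne0$ satisfying (b), and a continuous function $\tilde w\ge-C$ with $\Delta\tilde w=4\pi\tilde\mu$ and $\tilde w\le C$ on $\supp\tilde\mu$. By \eqref{self} and \eqref{cover2},
\be\label{self2}
\iint_{B_\rho\times B_\rho}\frac{d\tilde\mu\,d\tilde\mu}{|z|}\le C\tilde\mu(\overline B_{6\rho})\quad\hbox{for }\rho\ge1 .
\ee

\emph{Step 3: $\tilde w$ is bounded above.} By polynomial growth, there are arbitrarily large $\rho$ with $\tilde\mu(\overline B_{6\rho})\le C\tilde\mu(B_{\rho/10})$. For these, \eqref{self2} gives a point $x\in B_{\rho/10}\cap\supp\tilde\mu$ with $\int_{B_\rho}|z|^{-1}d\tilde\mu(y)\le C$. By \eqref{jensen} the mean of $\tilde w$ on $\partial B_{\rho/2}(x)$ is at most $C$. As $\tilde w$ is subharmonic and bounded below, $\tilde w\le C$ on $B_{\rho/4}(x)\supset B_{\rho/10}$. Thus $\tilde w$ is bounded above in $\R^3$. By the Riesz representation theorem,
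$$\tilde w=c_1-G*\tilde\mu,\qquad 0<G*\tilde\mu(0)<\infty .$$

\emph{Step 4: connectedness.} We show that $\tilde\mu(B_{4\rho})\ge c\rho/\log\rho$ for large $\rho$, with $c>0$ independent of $\rho$. This contradicts $G*\tilde\mu(0)<\infty$. By Lemma \ref{affine}, $\Omega$ has points at every distance up to $R/2$ from the origin.

If $s_0$ stays bounded, then $\sigma(B_{\rho s_0})\ge c\rho$ by \eqref{wb} and (a), and the claim follows from \eqref{cover2}.

If $s_0\to\infty$, then $\tilde w$ vanishes at all limits of points of $\overline\Omega$. So $c_1=G*\tilde\mu(0)>0$, and for every integer $j$ there is $x_j$ with $|x_j|=j$ and $G*\tilde\mu(x_j)=c_1$. By (b), for a fixed small $d$ the ball $B_d(x_j)$ contributes at most $c_1/4$ to this value. The same holds for the complement of $B_{4\rho}$ if $\rho\le j\le2\rho$ and $\rho$ is large. Summing over these $j$ gives
$$
\frac{c_1\rho}{4}\le\int_{B_{4\rho}}\sum_j\frac{d\tilde\mu(y)}{\max\{d,\,|j-|y||\}}\le C_d\,\tilde\mu(B_{4\rho})\log\rho . \qedhere
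$$
\end{proof}

\section{The limit shape}\label{sec4}

From now on $\Omega=\Omega_n$ is a sequence as in Proposition \ref{neg}, and we pass to subsequences freely. Translate so that $0\in\Omega$. Divide lengths by $R$, the measure $\sigma$ by $R^2$, the measure $\mu$ by $R^{3/2}$, and $v,\lambda$ by $R^{1/2}$. By Proposition \ref{est}, the surfaces converge to a nonzero varifold $\sigma_\infty$, the measures converge to a measure $\mu_\infty$ satisfying (b), and $\overline\Omega$ converges in Hausdorff distance to a compact set $K$. The potentials converge uniformly to $v_\infty=G*\mu_\infty$. By \eqref{wb},
$$v_\infty\le\lambda_\infty\ \hbox{ in }\R^3,\qquad v_\infty=\lambda_\infty\ \hbox{ on }K .$$

\begin{prop}\label{limit}
We have $\lambda_\infty>0$ and, after a translation, $v_\infty(x)=\lambda_\infty\min\{1,a/|x|\}$ for some $a>0$. In particular $\mu_\infty$ is a nonzero uniform measure on $\partial B_a$, and $K\subset\overline B_a$.
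\end{prop}

\begin{proof}
In this proof we drop the index $\infty$. By (b), integrals of kernels which are continuous off the diagonal and bounded by $C/|z|$ pass to the limit, and the corresponding potentials are continuous. Apply \eqref{first} and Lemma \ref{relax} to $RX(x/R)$ and to $\varphi(x/R)$ minus its mean. The error terms are $O(R^{3/2})=o(R^2)$, so in the limit
\be\label{limeq}
\int\dv_\Sigma X\,d\sigma=\frac12\iint\frac{\delta X\cdot z}{|z|^3}\,d\mu\,d\mu,\qquad \QQ(X,\varphi)\ge0 .
\ee
By approximation this holds for all $X\in C^1$ and all continuous $\varphi$ with $\int\varphi\,d\mu=0$. With $X=x$ we get $D=2P>0$, so $\mu\ne0$ and $\lambda>0$. We translate so that $\int x\,d\mu=0$.

If $\QQ(X,0)=0$, then $(X,0)$ is $\QQ$-orthogonal to every admissible pair. Pairing with $(0,\varphi)$ shows that
\be\label{null}
\QQ(X,0)=0\quad\Longrightarrow\quad U_X\hbox{ is constant on }\supp\mu .
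\ee

\emph{Step 1: linear fields.} Let $B$ run over an orthonormal basis of the traceless symmetric matrices. For unit vectors $e$,
\be\label{sumB}
\sum_B|Be|^2=\frac53,\qquad\sum_B(e\cdot Be)^2=\frac23 .
\ee
We have $\mathcal A(B)=3|B\nu|^2-|B|^2-(\nu\cdot B\nu)^2$ and $\nabla^2G=3z\otimes z/|z|^5-I/|z|^3$. Hence
$$\sum_B\QQ(Bx,0)=-\frac23P+\frac13D=0,$$
so each term vanishes. Since $U_{Bx}=-\tr(BZ)$, where
$$Z(x)=\int\frac{z\otimes z}{|z|^3}\,d\mu(y),\qquad \tr Z=v,$$
it follows from \eqref{null} that $Z$ is constant on $\supp\mu$. Orthogonality of $(Bx,0)$ and $(x,0)$ reads
$$\int\tr(\Pi B)\,d\sigma+\int\tr(BZ)\,d\mu=0 .$$
On the other hand, \eqref{limeq} gives $\int\tr(\Pi B)\,d\sigma=\frac12\int\tr(BZ)\,d\mu$. So both integrals vanish, and
\be\label{iso}
Z=\frac\lambda3I\quad\hbox{on }\supp\mu .
\ee

\emph{Step 2: Earnshaw's argument.} Let $\Phi(x)=\int|z|\,d\mu(y)$ and $Y=\nabla\Phi-\frac{2\lambda}3x$. Then $\Phi\in C^2$ and $\nabla^2\Phi=vI-Z$, so $\nabla Y=0$ on $\supp\mu$. Let $O$ be the interior of the compact set $\{v=\lambda\}$. By the strong maximum principle, $\{v=\lambda\}\setminus O\subset\supp\mu$. In $O$ we have $\Delta\nabla^2\Phi=2\nabla^2v=0$, so $\nabla Y$ is harmonic there and vanishes on $\partial O$. Thus $\nabla Y=0$ on $\{v=\lambda\}$, which contains $K$.

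Let $x_0$ be a point of $\supp\mu$ farthest from the origin, and set $\psi=|Y-Y(x_0)|^2$. Then $\nabla\psi=0$ on $K$, so the fields $\psi e_i$ contribute nothing to the area term of $\QQ$. As $\Delta G=0$ away from the origin, $\sum_i\QQ(\psi e_i,0)=0$. By \eqref{null}, $U_X$ is constant on $\supp\mu$ for $X=\psi x_0$. The constant is zero, because $\int U_X\,d\mu=-2\int\dv_\Sigma X\,d\sigma=0$. Hence
$$0=U_X(x_0)=\int\psi(y)\,\frac{x_0\cdot(x_0-y)}{|x_0-y|^3}\,d\mu(y).$$
The fraction is positive for $y\in\supp\mu\setminus\{x_0\}$, so $Y$ is constant on $\supp\mu$. Since $\int Y\,d\mu=0$, we conclude that $\nabla\Phi=\frac{2\lambda}3x$ on $\supp\mu$.

\smallskip
\emph{Step 3: the sphere.} Let $m_2=\int|x|^2d\mu$. By Step 2,
\be\label{mean}
\iint|z|\,d\mu\,d\mu=2\int x\cdot\nabla\Phi\,d\mu=\frac{4\lambda}3m_2 .
\ee
Use \eqref{iso} and the identity $2(z\cdot x)^2+2(z\cdot y)^2=(|x|^2-|y|^2)^2+|z|^4$ to get
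$$
\frac{4\lambda}3m_2=4\int x\cdot Zx\,d\mu=\iint\frac{(|x|^2-|y|^2)^2}{|z|^3}\,d\mu\,d\mu+\iint|z|\,d\mu\,d\mu .
$$
Comparing with \eqref{mean}, we see that $\mu$ is carried by a sphere $\partial B_a$. Let $m$ be its mass. The kernel $|z|$ is negative definite on measures of total mass zero. Hence the uniform measure maximizes the mean distance on the sphere, and $\iint|z|\,d\mu\,d\mu\le\frac43am^2$. Now \eqref{mean} gives $\lambda\le m/a=v(0)$. By the maximum principle $v\equiv\lambda$ in $\overline B_a$, and the proposition follows.
\end{proof}

\section{The structure of the film}\label{sec5}

We return to the original variables, translated as in Proposition \ref{limit}, and fix $\alpha=3/4$.

\begin{prop}\label{film}
For large $n$, the surface $\Sigma$ has two components. If $\Sigma_+$ is the outer one, then
$$\Omega=\{x-\tau\nu(x):x\in\Sigma_+,\ 0<\tau<t(x)\},\qquad t+|\nabla t|+|\nabla^2t|\le CR^{-1/2},$$
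and $|A|\to0$ uniformly on $\Sigma_+$. If $\Gamma=\{x-\frac12t\nu:x\in\Sigma_+\}$ is the middle surface, then $\Gamma/R$ is a radial graph converging to $\partial B_a$ in $C^{1,\alpha}$. The values $w_+,w_0,w_-$ of $w$ at $\tau=0,t/2,t$ satisfy, uniformly on $\Sigma_+$,
\be\label{exp}
w_++w_-=-\Delta t-|A|^2t+o(R^{-1}),\qquad w_0=\frac{w_++w_-}2-\frac\pi2t^2+o(R^{-1}).
\ee
\end{prop}

The proof rests on two lemmas about the quantities
$$
W(r)=\max_{\dist(y,\Sigma)\le r}w^+(y),\qquad T=\max_{\dist(y,\Sigma)\le2}|w(y)| .
$$

\begin{lemma}\label{decay}
For large $n$ and all $r\le R$ we have $W(r)\le C(1+r^{3/4}R^{-1/4})$.
\end{lemma}

\begin{lemma}\label{liou}
For every $C_0$ there is $L=L(C_0,M)$ such that $W(L)>C_0T$ whenever $R\ge L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{decay}]
Fix $\vartheta\in(0,1)$ so small that $q=\vartheta/6$ satisfies $10\vartheta\le q^{3/4}$. We claim that there are $\varepsilon$ and $C$ such that, for $r\le R$,
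\be\label{iter}
W(r)\le\varepsilon\sqrt r\quad\Longrightarrow\quad W(qr)\le q^{3/4}W(r)+C .
\ee
The function $\lambda_\infty-v_\infty$ is Lipschitz and vanishes on $K$. So there is a fixed small $\varepsilon'$ such that $W(r)\le\frac\varepsilon2\sqrt r$ for $r=\varepsilon'R$ and large $n$. Since $3/4>1/2$, we can iterate \eqref{iter} from this radius down to a fixed one. The lemma follows.

Suppose that \eqref{iter} fails for every $\varepsilon$ and $C$. We get a sequence with $W(r)=o(\sqrt r)$ and $W(qr)-q^{3/4}W(r)\to\infty$. Choose the origin on $\Sigma$, within distance $qr$ of a point where $W(qr)$ is attained. By \eqref{jensen}, $\mu(B_{r/2})\le r(W(r)+C)=o(r^{3/2})$. Rescale $B_r$ to $B_6$. By \eqref{force} the surfaces converge in $B_3$ to a stationary varifold. By Proposition \ref{est}(c), its support $S$ contains the origin.

Let $C_1$ bound $w$ on $\overline\Omega$ and set $u=(w-C_1)^+/W(r)$. This function is subharmonic, at most $1$ in $B_6$, zero on $\Sigma$, and harmonic where it is positive. For $y\in\Sigma$, the potential of $\sigma|_{B_\rho(y)}$ is at most $C\rho$ everywhere and at least $c\rho$ in $B_\rho(y)$. Comparison with it gives $\sup_{B_\rho(y)}u\le(1-c)\sup_{B_{C\rho}(y)}u$. Hence $u\le C\dist(\cdot,\Sigma)^\gamma$ in $B_2$ for some $\gamma>0$. In particular, $u\le\vartheta$ on $S\cap\overline B_1$ far enough along the sequence.

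Let $d=\dist(\cdot,S)$ and $F(d)=8d-4d^2$, which is increasing on $[0,1]$. We show that
\be\label{bar}
u\le\vartheta+|y|^2+F(d)\quad\hbox{in }B_1 .
\ee
Otherwise, with $h=u-|y|^2$, the function $h-F(d)$ has a maximum greater than $\vartheta$ at an interior point $y$ of $B_1$. There $0<d<1$ and $\Delta h=-6$. Let $p\in S$ be nearest to $y$ and let $e=(y-p)/|y-p|$. The function $h-F(|\cdot-p|)$ also has a local maximum at $y$. Therefore $\nabla h(y)=F'(d)e\ne0$ and $\partial_{ee}h(y)\le-8$. For $p'\in S$ near $p$ we have $d(y+p'-p)\le d(y)$, and so $h(y+p'-p)\le h(y)$.

We now use the maximum principle for stationary varifolds \cite[Theorem 1]{White}. It states that if a smooth function, restricted to the support, has a local maximum at a point where its gradient is nonzero, then the trace of its Hessian on the plane orthogonal to the gradient is nonpositive there. Applied to $p'\mapsto h(y+p'-p)$, it gives $\Delta h(y)\le-8$, a contradiction.

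Since $d\le|y|$, \eqref{bar} gives $u\le10\vartheta$ on $\overline B_\vartheta$. Thus $W(qr)\le q^{3/4}W(r)+C_1$, contrary to the choice of the sequence.
\end{proof}

Before the second proof we describe $\Omega$ where it is thin. Let $x\in\Sigma$. By the curvature bound and embeddedness, there is $c_2>0$ such that the following holds if $\mu(B_1(x))\le c_2$. The sheet through $x$ and the next sheet on the side of $\Omega$ are graphs $u_+>u_-$ over a tangent disc of fixed radius, with uniform $C^{3,\alpha}$ bounds. The slab between them lies in $\Omega\cap B_1(x)$. Adding the two equations $H=w$, we find that $h=u_+-u_-$ solves
\be\label{thick}
\dv(\mathsf a\nabla h)=-w(\cdot,u_+)-w(\cdot,u_-),
\ee
where $\mathsf a$ is uniformly elliptic and bounded in $C^{2,\alpha}$. This has two consequences.

First, for every $x\in\Sigma$ there is a probability measure $\beta_x\le C\sigma$ on $B_1(x)$ with
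\be\label{cell}
\Big|\int w\,d\beta_x\Big|\le C\mu(B_1(x)).
\ee
If $\mu(B_1(x))\le c_2$, multiply \eqref{thick} by a bump function and integrate by parts twice. Otherwise \eqref{cell} follows from \eqref{wb}.

Second, \eqref{jensen} gives $\mu(B_1(x))\le4T$ on $\Sigma$. If $4T\le c_2$, then $\Omega$ is covered by such slabs. Boundedly many sheets meet any unit ball, and \eqref{thick} gives $\|h\|_{C^{1,\alpha}}\le CT$ on smaller discs. It follows that
\be\label{small}
\mu(B_r(y))\le CTr^2\quad\hbox{for all } y\in\R^3,\ r\le1 .
\ee
This estimate is trivial if $4T>c_2$.

\begin{proof}[Proof of Lemma \ref{liou}]
Suppose that $W(L)\le C_0T$ along a sequence with $R\ge L\to\infty$. Choose the origin on $\Sigma$, within distance $2$ of a point where $|w|=T$. By \eqref{small} and Harnack's inequality, $\mu/T$ subconverges to a measure $\tilde\mu$ and $w/T$ subconverges locally uniformly to a function $\tilde w\not\equiv0$. We have $\tilde w\le C_0$ and $\Delta\tilde w=4\pi\tilde\mu$. Hence $\tilde w=c_3-G*\tilde\mu$ with $G*\tilde\mu(0)<\infty$. In particular $\tilde\mu(B_\rho)=o(\rho)$ as $\rho\to\infty$.

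For a large $\rho$, take a maximal family of points $x_j\in\Sigma\cap B_{\rho-1}$ with mutual distances at least $2$. By the two density bounds, their number is comparable to $\rho^2$. Let $\beta$ be a limit of $\sum_j\beta_{x_j}$. It is supported in $\overline B_\rho$, has mass comparable to $\rho^2$, and satisfies $G*\beta(y)\le C\min\{\rho,\rho^2/|y|\}$. Thus $\int G*\tilde\mu\,d\beta=o(\rho^2)$. By \eqref{cell},
$$\Big|\int(c_3-G*\tilde\mu)\,d\beta\Big|\le C\tilde\mu(\overline B_\rho).$$
Dividing by $\rho^2$ and letting $\rho\to\infty$ gives $c_3=0$. Since $G*\tilde\mu\ge\tilde\mu(\overline B_\rho)/2\rho$ on $\overline B_\rho$, the same inequality now gives $c\rho\,\tilde\mu(\overline B_\rho)\le C\tilde\mu(\overline B_\rho)$. So $\tilde\mu=0$ and $\tilde w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{film}]
\emph{Step 1: $\Omega$ is a film.} By Lemma \ref{decay}, $\limsup_nW(L)\le C$ for every $L$. Lemma \ref{liou} then forces $T\to0$. So $\Omega$ is locally a thin slab everywhere. Being connected, it is an interval bundle over a closed connected embedded surface, and such a surface in $\R^3$ is two-sided. This gives the two components of $\Sigma$ and the stated description of $\Omega$.

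After multiplication by a cutoff, the measure $\mu$ in a slab is the average over $0<\tau<1$ of the single layers $h\,dx'$ on the graphs $u_-+\tau h$. Their densities are $O(T)$ in $C^\alpha$. By the classical estimates for single layers \cite{Miranda}, their potentials are $O(T)$ in $C^{1,\alpha}$ on each side, and the normal derivative jumps by $-4\pi$ times the density. Adding to $w$ these potentials for all nearby slabs leaves a harmonic function of size $O(T)$. Hence $|\nabla w|\le CT$ in $\overline\Omega$. Along a normal segment, $\frac d{d\tau}w(x-\tau\nu)-4\pi\tau$ is constant up to $o(T)$. Therefore
\be\label{across}
|w_+-w_-|\le CTt,\qquad w_0=\frac{w_++w_-}2-\frac\pi2t^2+o(T^2).
\ee
Schauder estimates for \eqref{thick} now bound $h$, and hence $t$, by $CT$ in $C^{2,\alpha}$ on unit balls. Expanding the mean curvature of the normal graphs of $-t$ and $-t/2$ over $\Sigma_+$ gives
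\be\label{Hexp}
w_++w_-=-\Delta t-|A|^2t+\mathcal R_1,\qquad H_\Gamma=\frac{w_+-w_-}2+\mathcal R_2,
\ee
where $|\mathcal R_i|\le C(|A|+|\nabla A|+T)T^2$. In particular $|H_\Gamma|\le CT^2$.

\smallskip
\emph{Step 2: $\Gamma$ is regular at scale $R$.} Let $\mathsf n$ be the unit normal of $\Gamma$ and $d_\Gamma$ its intrinsic distance. Define $s\in[c,R]$ by
$$s^{-\alpha}=\max\Big\{R^{-\alpha},\ \sup_{x\ne y}\frac{|\mathsf n(x)-\mathsf n(y)|}{d_\Gamma(x,y)^\alpha}\Big\}.$$
The sheet through any $x\in\Gamma$ is a graph over a disc of radius $cs$, with scale invariant $C^{1,\alpha}$ bounds. The subharmonic function $(w-T)^+$ vanishes on it. The boundary gradient estimate on both sides gives $w(y)\le T+CW(s)|y-x|/s$ for $|y-x|\le cs$. Lemma \ref{liou} with $C_0=2$ then yields
\be\label{Tb}
T\le CW(s)/s\quad\hbox{if } s\ge C .
\ee

Suppose that $s=o(R)$. Then $T^2s\to0$. For bounded $s$ this is clear, and for $s\to\infty$ it follows from \eqref{Tb} and Lemma \ref{decay}. So the mean curvature of $\Gamma/s$ tends to zero uniformly, and its local graphs are bounded in $W^{2,p}$ for all $p<\infty$. Take $x,y$ realizing half of the supremum above. Then $d_\Gamma(x,y)\le Cs$ because $|\mathsf n|=1$, and $d_\Gamma(x,y)\ge cs$ by the $C^{1,7/8}$ bound.

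The surfaces $(\Gamma-x)/s$ are embedded and have locally boundedly many sheets. By the maximum principle, they converge with finite multiplicity to a smooth properly embedded minimal surface. Its component $S$ through the origin has quadratic area growth, and it is not flat, by the choice of $x$ and $y$.

Given $f\in C_c^\infty(S)$, extend $f\mathsf n$ to a compactly supported field $X$ which vanishes near the other components. Apply Lemma \ref{relax} to $sX((\cdot-x)/s)$ with $\varphi=0$. Its support has $\mu$-measure $O(Ts^2)$. By \eqref{force}, the Coulomb term and the error term are $O(Ts^{5/2})=o(s^2)$. In the limit we get $\int_S|\nabla f|^2-|A|^2f^2\ge0$. As in the proof of Proposition \ref{est}(a) with $b=0$, the surface $S$ is a plane, a contradiction.

Hence $s\ge cR$, and \eqref{Tb} gives $T\le CR^{-1/2}$. On unit balls $\Sigma_+$ is now $C^1$-close to a plane and bounded in $C^{3,\alpha}$. By interpolation $|A|+|\nabla A|\to0$. So \eqref{across} and \eqref{Hexp} give \eqref{exp}, as well as
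\be\label{HG}
R|H_\Gamma|\le C\sqrt R\,t+o(1).
\ee

\emph{Step 3: $\Gamma$ is a single sphere.} The connected surfaces $\Gamma/R$ have bounded area, bounded mean curvature and uniform local $C^{1,\alpha}$ graphs. They converge in $C^{1,\alpha}$ to a closed immersed surface of class $W^{2,p}$, contained in $K\subset\overline B_a$. By \eqref{HG} and $\mu_\infty(B_a)=0$, the limit is minimal inside $B_a$. On the limit surface, the function $g=a^2-|x|^2\ge0$ therefore satisfies $\Delta g=-4$ where $g>0$, while $\Delta g=0$ almost everywhere on $\{g=0\}$. Since $\int\Delta g=0$, we get $g\equiv0$. Thus for large $n$ the radial projection of $\Gamma$ onto the sphere is a covering map, and hence a diffeomorphism.
\end{proof}

\section{Conclusion of the proof}\label{sec6}

\begin{proof}[Proof of Proposition \ref{neg}]
Let $\omega$ be the equilibrium measure of $\Gamma$ with total mass $V$. Its potential $p=G*\omega$ equals a constant $\lambda'$ on $\Gamma$ and inside it. Since $\mu-\omega$ has total mass zero,
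$$\|\mu-\omega\|^2=\int(v-p)\,d(\mu-\omega)=\int(\lambda'-p-w)\,d(\mu-\omega).$$
Equivalently,
\be\label{key}
\int w\,d\mu=\int w\,d\omega+\int(\lambda'-p)\,d\mu-\|\mu-\omega\|^2 .
\ee
We show that the first two terms on the right add up to at most $o(\sqrt R)$, and that $\|\mu-\omega\|^2\ge c\sqrt R$.

By Proposition \ref{limit}, $V$ is comparable to $R^{3/2}$. Apply the $C^{1,\alpha}$ boundary estimate \cite[Section 8.11]{GT} to the exterior of $\Gamma/R$. It shows that, outside $\Gamma$, we have $|\nabla p|\le CR^{-1/2}$, and that the oscillation of $\nabla p$ on unit balls is at most $CR^{-1/2-\alpha}=o(R^{-1})$. The density of $\omega$ is $|\nabla p|/4\pi$. The map $x\mapsto x-\frac12t\nu$ from $\Sigma_+$ to $\Gamma$ has Jacobian $1+O(t|A|+|\nabla t|^2)=1+o(R^{-1/2})$. So $\omega$ is the image of a measure $t_0\sigma$ on $\Sigma_+$, where
\be\label{t0}
0\le t_0\le CR^{-1/2},\qquad\hbox{and $t_0$ has oscillation $o(R^{-1})$ on unit balls.}
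\ee

On the inner half of each normal segment $p=\lambda'$. On the outer half, at distance $y$ from the midpoint, $\lambda'-p=(4\pi t_0+o(R^{-1/2}))y$. Therefore
$$\int(\lambda'-p)\,d\mu=\frac\pi2\int_{\Sigma_+}t_0t^2\,d\sigma+o(\sqrt R).$$
Also $\int w\,d\omega=\int_{\Sigma_+}t_0w_0\,d\sigma$. When we insert \eqref{exp}, the terms in $t_0t^2$ cancel and the term in $|A|^2$ has a favorable sign. Thus
$$\int w\,d\omega+\int(\lambda'-p)\,d\mu\le-\frac12\int_{\Sigma_+}t_0\,\Delta t\,d\sigma+o(\sqrt R).$$
Take a partition of unity $\zeta_k$ on $\Sigma_+$ with supports of unit size, bounded overlap and bounded $C^2$ norms. Let $c_k$ be a value of $t_0$ on $\supp\zeta_k$. Since $\sum_k\Delta\zeta_k=0$, integration by parts and \eqref{t0} give
$$\int t_0\,\Delta t=\sum_k\int(t_0-c_k)\,(\zeta_k\Delta t-t\Delta\zeta_k)=o(R^{-1})\,R^{-1/2}R^2=o(\sqrt R).$$

For the last term in \eqref{key}, let $d=\varepsilon R^{-1/2}$ and $\zeta=(d-\dist(\cdot,\Gamma))^+$. The support of $\zeta$ has volume at most $CdR^2$. For a fixed small $\varepsilon$ we get
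$$\int\zeta\,d(\omega-\mu)\ge dV-Cd^2R^2\ge\frac{dV}2,\qquad\int|\nabla\zeta|^2\le CdR^2 .$$
Since $\big(\int\zeta\,d(\omega-\mu)\big)^2\le\frac1{4\pi}\|\mu-\omega\|^2\int|\nabla\zeta|^2$, it follows that
$$\|\mu-\omega\|^2\ge c\,dV^2R^{-2}\ge c\sqrt R .$$
By \eqref{key}, this proves Proposition \ref{neg}, and with it Theorem \ref{teo1}.
\end{proof}

\section{Appendix}

We use two standard facts \cite{CS,BC}. Let an equilibrium be deformed by a smooth family of diffeomorphisms with initial velocity $X$. Then the second derivative of $\E-\lambda V$ is $Q(X\cdot\nu)$. Moreover, the bilinear form of $Q$ is $Q(f,g)=\int gJf\,d\sigma$, where $J(X\cdot\nu)$ is the derivative of $H+v$ along the trajectories starting on $\Sigma$.

\begin{proof}[Proof of Lemma \ref{affine}]
Let $B$ be symmetric and traceless. The maps $e^{\tau B}$ preserve volume. They multiply the area element by $|e^{-\tau B}\nu|$ and replace $|z|$ by $|e^{\tau B}z|$. With $\hat z=z/|z|$,
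$$
Q(Bx\cdot\nu)=\int\big(2|B\nu|^2-(\nu\cdot B\nu)^2\big)d\sigma+\frac12\iint\frac{3(\hat z\cdot B\hat z)^2-2|B\hat z|^2}{|z|}\,d\mu\,d\mu .
$$
By \eqref{sumB}, $0\le\sum_BQ(Bx\cdot\nu)=\frac43(2P-D)$.

Suppose that $\Omega$ is the union of two nonempty open sets $\Omega_1,\Omega_2$ with disjoint closures and potentials $v_1,v_2$. Let $f_i=\nu\cdot e_i$ on $\partial\Omega_1$ and $f_i=0$ on $\partial\Omega_2$. These functions have mean zero. Translating $\Omega_1$ changes only the mutual energy, so $\sum_iQ(f_i)=\int_{\Omega_1}\Delta v_2=0$. By stability $Q(f_i)=0$, and hence $Jf_i$ is constant on $\Sigma$.

Now $Jf_i=\partial_iv_2$ on $\partial\Omega_1$ and $Jf_i=-\partial_iv_1$ on $\partial\Omega_2$. The function $\partial_iv_2$ is harmonic in $\Omega_1$, and its integral over $\Omega_1$ vanishes by criticality. So the constant is zero. This is impossible, because $\partial_1v_1$ and $\partial_1v_2$ are both negative at a point of $\Sigma$ where $x_1$ is maximal.
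\end{proof}

\begin{proof}[Proof of Lemma \ref{relax}]
Write $m=\mu(\supp X\cup\supp\varphi)$ and $\psi=\dv X-\varphi$. By \eqref{wb} there is $\ell$ with $\dist(\cdot,\Sigma)\le\ell$ in $\Omega$. Fix $\eta\in C_c^\infty(B_{\ell+2})$ with $\eta\ge0$ and $\eta=1$ on $B_{\ell+1}$. For $y\in\Omega$ let $\kappa_y$ be the probability measure proportional to $\eta(\cdot-y)\sigma$. The normalizing constant lies between $c$ and $C$, by Proposition \ref{est}(a) and $\Theta\le M$. Define $g$ on $\Sigma$ by
$$g\sigma=\int\psi(y)\,\kappa_y\,d\mu(y).$$
Then $|g|+|\nabla g|\le C$ and $\int(|g|+|\nabla g|)\,d\sigma\le Cm$. The function $f=X\cdot\nu-g$ has integral $\int\varphi\,d\mu=0$, so $Q(f)\ge0$.

Let $\chi=(\dv X)\mu$, and differentiate along $x+\tau X$. The second derivative of the Jacobian enters only through its integral against $v-\lambda=-w$, which is $O(m)$. The derivative of $H$ is bounded by $C(|\nabla^2X|+|A||\nabla X|)$. Therefore
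\begin{align*}
Q(X\cdot\nu)&=\QQ(X,0)+2\int U_X\,d\chi+\|\chi\|^2+O(m),\\
Q(X\cdot\nu,g)&=\int(U_X+G*\chi)\,g\,d\sigma+O(m),\\
Q(g)&=\|g\sigma\|^2+O(m).
\end{align*}
We have $\chi-g\sigma=\varphi\mu+\beta$, where $\beta=\int\psi(y)(\delta_y-\kappa_y)\,d\mu(y)$. Hence
$$Q(f)=\QQ(X,\varphi)+2\int\big(U_X+G*(\varphi\mu)\big)\,d\beta+\|\beta\|^2+O(m).$$
The functions $U_X$ and $G*(\varphi\mu)$ have Lipschitz constant at most $C\Lambda$, and $\kappa_y$ is supported within distance $\ell+2$ of $y$. So the second term is $O(\Lambda m)$. Finally, $|G*(\delta_y-\kappa_y)(x)|\le C|x-y|^{-2}$ for all $x\ne y$; for bounded $|x-y|$ this uses $G*\kappa_y\le C$. Thus $|G*\beta|\le C\Lambda$ and $\|\beta\|^2\le C\Lambda m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} A. Averkiou, M. del Pino, M. Musso, \emph{An exact Delaunay flux identity for compact equilibria in the liquid drop model.} arXiv:2610.12689.

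\bibitem{BdC} J. L. Barbosa, M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature.} Math. Z. 185 (1984), 339--353.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains.} Ann. Scuola Norm. Sup. Pisa 25 (1997), 69--94.

\bibitem{BW} N. Bohr, J. A. Wheeler, \emph{The mechanism of nuclear fission.} Phys. Rev. 56 (1939), 426--450.

\bibitem{BC} M. Bonacini, R. Cristoferi, \emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$.} SIAM J. Math. Anal. 46 (2014), 2310--2349.

\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model.} arXiv:2608.11517.

\bibitem{CR} O. Chodosh, I. Ruohoniemi, \emph{On minimizers in the liquid drop model.} Comm. Pure Appl. Math. 78 (2025), 366--381.

\bibitem{CS} R. Choksi, P. Sternberg, \emph{On the first and second variations of a nonlocal isoperimetric problem.} J. Reine Angew. Math. 611 (2007), 75--108.

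\bibitem{DGM} F. De Regibus, M. Grossi, M. Musso, \emph{Bifurcations in isoperimetric problems with nonlocal interactions.} arXiv:2604.19170.

\bibitem{DFM} M. del Pino, R. L. Frank, M. Musso, \emph{The double sphere solution in the liquid drop model.} arXiv:2609.00108.

\bibitem{DMZ} M. del Pino, M. Musso, A. Z\'u\~niga, \emph{Delaunay-like compact equilibria in the liquid drop model.} arXiv:2409.14892.

\bibitem{Frank} R. L. Frank, \emph{Non-spherical equilibrium shapes in the liquid drop model.} J. Math. Phys. 60 (2019), 071506.

\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model.} Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{Gamow} G. Gamow, \emph{Mass defect curve and nuclear constitution.} Proc. R. Soc. Lond. A 126 (1930), 632--644.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order.} 2nd ed., Springer, 1983.

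\bibitem{KM} H. Kn\"upfer, C. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case.} Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{LS} H. B. Lawson, J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry.} Ann. of Math. 98 (1973), 427--450.

\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model.} Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{MS} J. H. Michael, L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$.} Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{Miranda} C. Miranda, \emph{Partial differential equations of elliptic type.} 2nd ed., Springer, 1970.

\bibitem{Rayleigh} Lord Rayleigh, \emph{On the equilibrium of liquid conducting masses charged with electricity.} Philos. Mag. 14 (1882), 184--186.

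\bibitem{RW1} X. Ren, J. Wei, \emph{A toroidal tube solution to a problem involving mean curvature and Newtonian potential.} Interfaces Free Bound. 13 (2011), 127--154.

\bibitem{RW2} X. Ren, J. Wei, \emph{Double tori solution to an equation of mean curvature and Newtonian potential.} Calc. Var. Partial Differential Equations 49 (2014), 987--1018.

\bibitem{Simon} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional.} Comm. Anal. Geom. 1 (1993), 281--326.

\bibitem{White} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension.} Comm. Anal. Geom. 18 (2010), 421--432.

\bibitem{Wong} C. Y. Wong, \emph{Toroidal and spherical bubble nuclei.} Ann. Phys. 77 (1973), 279--353.

\end{thebibliography}

\end{document}
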